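\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=0.96in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\un}{\underline{n}}
\newcommand{\ini}{^{\mathrm{in}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{definition}[theorem]{\bf Definition}
\numberwithin{equation}{section}

\title[The inviscid limit with unequal mobilities and drifts]{From Brinkman to Darcy in Structured Tissues with Unequal Mobilities and Drifts}
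\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tissue growth models whose phenotypes differ in how they move as well as in how they grow. The phenotypes form two transport classes, each with its own mobility and its own drift, and they respond to the total density through Brinkman's law. We let the viscosity tend to zero and the number of phenotypes tend to infinity, at any relative speed. In every space dimension, a subsequence of solutions converges to a weak solution of the phenotype-structured Darcy model, and the velocity converges strongly. The initial data may contain vacuum, may be mixed or segregated, and need only converge weakly. The proof rests on an explicit family of entropies for the Brinkman system, and on a rigidity result which excludes oscillations of the pressure gradient while allowing oscillations of the composition.
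\end{abstract}

\section{Introduction}

The cells of a growing tissue compete for space. Their subpopulations divide at different rates, but they also yield to pressure more or less readily and follow different external cues. These differences of motion shape invasion fronts and determine whether neighbouring populations mix.

Structured models describe such a tissue by a density $n=n(t,x;a)$, where $a\in[0,1]$ labels the phenotype. The density obeys a balance law
\begin{equation}\label{eq:balance}
\partial_t n+\nabla\cdot\big(n\,(V(a)-\mu(a)\nabla W)\big)=\text{growth and mutation},
\end{equation}
with mobility $\mu$, drift $V$, and a potential $W$ generated by the total density $\un=\int_0^1 n\dd a$. We first recall what is known for the two usual choices of $W$ and for the passage between them.\\

\textbf{Darcy's Law}\\
Here $W=\un$, see \cite{BD}. When all phenotypes share one velocity, weak solutions exist in any dimension, for two species \cite{GPS,PX} and for a continuous trait \cite{Dav}. Distinct velocities are harder to treat, because the flux $n\nabla\un$ multiplies two quantities for which the natural estimates give only weak compactness. Unequal mobilities and the resulting interface instabilities were studied in \cite{LLP}. For two species in one dimension, solutions with independent drifts were constructed in \cite{KM,MP,SS}. Also in one dimension, Skrzeczkowski \cite{Skr} and Elbar \cite{Elb} used compensated compactness to treat general data, for drifts and for mobilities respectively. With distinct drifts, weak solutions need not be unique \cite{CJSY,EP}.\\

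\textbf{Brinkman's Law}\\
Here $-\nu\Delta W+W=\un$, where $\nu>0$ is the viscosity, see \cite{PV,DS}. The potential is two derivatives smoother than the density, so the flux causes no difficulty as long as $\nu$ is fixed.\\

\textbf{Inviscid and Phenotype Limits}\\
For a common velocity, the limit $\nu\to0$ was proved in \cite{DDMS} and extended to power-law pressures in \cite{ES}. D\k{e}biec, Mandal and Schmidtchen \cite{DMS} showed that the number of phenotypes can be sent to infinity at the same time, and Lai and Lu \cite{LL} added the incompressible limit. The authors of \cite{DMS} conclude by asking for the inclusion of convective effects.

The proof in \cite{DMS} compares an entropy inequality for the Brinkman system with an entropy \emph{equality} for its limit. No such equality can be expected when the velocities differ. For example, take two populations in one dimension with equal mobilities and almost constant total density. The fraction $c$ of the first one formally solves a conservation law whose flux contains $(V_1-V_2)\,c(1-c)$, and its shocks dissipate entropy. In higher dimensions there is a second obstacle. Thin fingers parallel to the relative velocity, as in the Saffman--Taylor instability \cite{Otto}, can persist without dissipation. One therefore has to prove compactness of $\nabla W$ without compactness of the individual densities.\\

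\textbf{Goal of this work}\\
We prove the joint inviscid and continuous phenotype limit for Eq.~\eqref{eq:balance}, in every dimension, when the pair $(\mu(a),V(a))$ takes two values. Growth and mutation may depend on the whole trait, and mutation may move cells between the two classes. Solvability of the limit problem is not assumed. The argument has two main ingredients.
\begin{enumerate}
\item \textbf{Entropies.} We construct a one-parameter family of entropies for the Brinkman system whose production is bounded uniformly in $\nu$. They depend explicitly on $W$, and on the set $\{\un=W\}$ they reduce to the Kruzhkov entropies $|c-s|$.
\item \textbf{Rigidity.} At small scales, the entropy $|c-s|$ is carried by a constant velocity, which depends on $s$, and by the fluctuation of $\nabla W$. At each space-time frequency we select the value of $s$ for which the constant part of the transport vanishes. Summed over all frequencies, the resulting relations form a perfect square. Together with the energy balance, this forces the fluctuation to vanish.
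\end{enumerate}
Extending equilibrium entropies to a relaxation system is an idea of Chen, Levermore and Liu \cite{CLL}. Combining a family of entropies with Young measures goes back to Tartar \cite{Tar}, and it is the approach of \cite{Skr,Elb}, which are the closest works on distinct velocities. The role of the resonant value of $s$ recalls the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}. As in \cite{PX,DMS}, the last step compares a dissipation identity with its counterpart for the limit.

Section~\ref{sec:setting} contains the assumptions and the results. In Section~\ref{sec:estimates} we construct solutions of the Brinkman system and estimate the entropy production. Section~\ref{sec:rigidity} proves the rigidity result and can be read on its own. The limit is carried out in Section~\ref{sec:limit}, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Notation, definitions, and main results}\label{sec:setting}

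\subsection{Notation}
Fix $d\geq1$ and $T>0$, and write $\Omega=(0,T)\times\Rd$ and $y=(t,x)$. The operators $\nabla$ and $\Delta$ act on $x$, while $\Div$ is the divergence in $y$. Constants $C$ do not depend on $\nu\in(0,1]$ or on the number of phenotypes $N$, unless indicated.\\

\textbf{Transport classes.} Let $a_*\in(0,1)$, let $\mu_1\geq\mu_2>0$, and let
\[
V_1,V_2\in L^\infty(0,T;W^{1,\infty}(\Rd;\Rd)).
\]
The drifts need not be gradients. We set $(\mu(a),V(a))=(\mu_1,V_1)$ for $a\leq a_*$, which is the first class, and $(\mu(a),V(a))=(\mu_2,V_2)$ for $a>a_*$, which is the second.\\

\textbf{Growth rates.} The growth rate $G$ and the mutation kernel $M$ satisfy
\begin{itemize}
\item[(G1)] $G\in C^1([0,\infty)\times[0,1])$ and $-C(1+s)\leq G(s;a)\leq C$,
\item[(G2)] $M\in C([0,1]^2)$ and $M\geq0$.
\end{itemize}
The loss due to mutation is included in $G$. For a function $f$ of the phenotype we write $f_N(a)=f(\lceil Na\rceil/N)$, and likewise in both variables of $M$.\\

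\textbf{Initial data.} We consider nonzero, nonnegative, bounded data $n\ini$, constant in $a$ on each interval $(\frac{i-1}N,\frac iN]$. The only bound required uniformly in $\nu$ and $N$ is
\begin{equation}\label{eq:data}
\int_0^1\!\!\int_\Rd n\ini\big(1+|x|^2+|\log n\ini|\big)\dd x\dd a+\int_\Rd(\un\ini)^2\dd x\leq C_0 .
\end{equation}

\textbf{Starting point and further notation.} As in \cite{DMS}, we encode $N$ densities in one function $n$ which is constant in $a$ on each of the above intervals. The Brinkman system reads
\begin{equation}\label{eq:B}
\left\{\begin{aligned}
\partial_tn+\nabla\cdot\big(n(V_N-\mu_N\nabla W)\big)&=S:=nG_N(\un;a)+\int_0^1M_N(a,a')\,n(a')\dd a',\\
-\nu\Delta W+W&=\un,\\
n|_{t=0}&=n\ini .
\end{aligned}\right.
\end{equation}
Thus $W=K_\nu\star\un$, where $K_\nu(x)=\nu^{-d/2}K_1(x/\sqrt\nu)$ is positive, has unit mass, and satisfies
\begin{equation}\label{eq:kernel}
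\int_\Rd|\nabla K_\nu|\dd x\leq C\nu^{-1/2},\qquad\int_\Rd|x|\,|\nabla K_\nu|\dd x\leq C .
\end{equation}
By (G1) and (G2),
\begin{equation}\label{eq:S}
-Cn(1+\un)\leq S\leq C(n+\un).
\end{equation}
For $k=1,2$, let $u_k$ and $R_k$ be the integrals of $n$ and $S$ over those $a$ for which $\lceil Na\rceil/N$ lies in class $k$. Then $u_1+u_2=\un$ and
\begin{equation}\label{eq:classes}
\partial_tu_k+\nabla\cdot(u_kb_k)=R_k,\qquad b_k:=V_k-\mu_k\nabla W .
\end{equation}
With $J=u_1b_1+u_2b_2$ and $R=R_1+R_2$, the total density solves $\partial_t\un+\nabla\cdot J=R$.\\

\textbf{Entropies.} For $w>0$ and $z\in\R$, let $\alpha_k=\alpha_k(w,z)>0$ be the unique solution of
\[
\alpha_1+\alpha_2=w,\qquad\frac{\log\alpha_1}{\mu_1}-\frac{\log\alpha_2}{\mu_2}=z,
\]
and put $\theta_k=\mu_k\alpha_k/(\mu_1\alpha_1+\mu_2\alpha_2)$. Fix a nondecreasing $\tau\in C^1([0,\infty))$ with $\tau(s)=s$ on $[0,2]$ and $\tau$ constant on $[3,\infty)$. For $\Phi\in C_c(\R)$, $u\geq0$ and $w>0$, define
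\begin{equation}\label{eq:beta}
\begin{aligned}
\beta_1^\Phi(u,w)&=\int_\R\Phi(z)\,\theta_2\,\big|w\tau(u/w)-\alpha_1\big|\dd z,\\
\beta_2^\Phi(u,w)&=\int_\R\Phi(z)\,\theta_1\,\big|w\tau(u/w)-\alpha_2\big|\dd z .
\end{aligned}
\end{equation}

\textbf{Limiting system.} The Darcy model is
\begin{equation}\label{eq:D}
\partial_tn+\nabla\cdot\big(n(V-\mu\nabla\un)\big)=nG(\un;a)+\int_0^1M(a,a')\,n(a')\dd a',\qquad n|_{t=0}=n\ini .
\end{equation}

\begin{definition}[Weak Solutions - Brinkman]
A weak solution of System~\eqref{eq:B} consists of $N$ nonnegative densities in $L^\infty(0,T;L^1\cap L^\infty(\Rd))$ which, with $W=K_\nu\star\un$, satisfy the equations and the initial condition in the sense of distributions.
\end{definition}

\begin{definition}[Weak Solutions - Darcy]\label{def:darcy}
A weak solution of System~\eqref{eq:D} is a nonnegative $n\in L^\infty(0,T;L^1(\Rd\times[0,1]))$ with $\un\in L^\infty(0,T;L^2(\Rd))\cap L^2(0,T;H^1(\Rd))$ such that, for all $\varphi\in C_c^1([0,T)\times\Rd\times[0,1])$,
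\begin{multline*}
\int_0^1\!\!\int_\Omega n\big(\partial_t\varphi+(V-\mu\nabla\un)\cdot\nabla\varphi\big)+\Big(nG(\un;a)+\int_0^1M(a,a')n(a')\dd a'\Big)\varphi\dd y\dd a\\
=-\int_0^1\!\!\int_\Rd n\ini\varphi(0)\dd x\dd a .
\end{multline*}
\end{definition}

\subsection{Main results}
We begin with two statements about the Brinkman system.

\begin{lemma}[Existence and uniform bounds]\label{lem:existence}
System~\eqref{eq:B} has a weak solution. Every weak solution satisfies
\begin{gather}
\sup_{t\leq T}\Big(\int_0^1\!\!\int_\Rd n\big(1+|x|^2+|\log n|\big)\dd x\dd a+\int_\Rd W^2\dd x\Big)\leq C,\label{eq:bound1}\\
\int_\Omega(1+\un)|\nabla W|^2+\frac{(\un-W)^2}{\nu}\dd y\leq C.\label{eq:bound2}
\end{gather}
\end{lemma}

\begin{lemma}[Entropy production]\label{lem:entropy}
For every weak solution of System~\eqref{eq:B} and every $\Phi\in C_c(\R)$, the distribution
\[
m^\Phi:=\sum_{k=1}^2\Big(\partial_t\beta_k^\Phi(u_k,W)+\nabla\cdot\big(\beta_k^\Phi(u_k,W)\,b_k\big)\Big)
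\]
is a function. For each ball $B\subset\Rd$, its norm in $L^1((0,T)\times B)$ is bounded uniformly in $\nu$ and $N$.
\end{lemma}

In the next two theorems, $\nu_j\to0$, the integers $N_j$ are arbitrary, and $(n_j,W_j)$ is any weak solution of System~\eqref{eq:B} with parameters $(\nu_j,N_j)$ and data $n_j\ini$ satisfying \eqref{eq:data}.

\begin{theorem}[Strong convergence of the velocity]\label{thm:velocity}
There are a subsequence and a function $n\geq0$, with the regularity required in Definition~\ref{def:darcy}, such that
\begin{align*}
n_j&\rightharpoonup n&&\text{in }L^1(\Omega\times[0,1]),\\
\un_j\to\un,\qquad W_j&\to\un&&\text{in }L^2(\Omega),\\
\un_j\,(\nabla W_j-\nabla\un)&\to0&&\text{in }L^1(\Omega),\\
\sqrt{\un_j}\,\nabla W_j&\to\sqrt{\un}\,\nabla\un&&\text{in }L^2((t_1,t_2)\times\Rd),\text{ for all }0<t_1<t_2<T.
\end{align*}
\end{theorem}

\begin{theorem}[Joint limit]\label{thm:joint}
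Suppose also that $n_j\ini\rightharpoonup n\ini$ in $L^1(\Rd\times[0,1])$. If $N_j\to\infty$, then the limit $n$ is a weak solution of System~\eqref{eq:D}. If $N_j=N$ is fixed, the same holds with the coefficients $\mu_N,V_N,G_N,M_N$.
\end{theorem}

\begin{remark}
The choice $N=2$, $a_*=1/2$ gives the inviscid limit for two species with unequal mobilities and independent drifts. Any nonzero $n\ini\geq0$ for which the left-hand side of \eqref{eq:data} is finite can occur as the limit datum: truncate it and average over the phenotype intervals. The proof of Theorem~\ref{thm:velocity} uses the reaction terms only through \eqref{eq:S}.
\end{remark}

\section{Weak solutions and the entropy estimates}\label{sec:estimates}

For fixed $\nu$ and $N$, a weak solution has bounded $\Delta W=(W-\un)/\nu$. Hence $b_k$ and $\nabla\cdot b_k$ are bounded, and $b_k\in L^\infty(0,T;W^{1,q}_{\rm loc})$ for all finite $q$. By the commutator lemma of DiPerna and Lions \cite{DL}, the chain rule therefore applies to bounded solutions of continuity equations with these velocities. Moreover,
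\begin{equation}\label{eq:Wt}
\partial_tW=K_\nu\star R-\nabla K_\nu\star J
\end{equation}
is bounded, so $W$ is Lipschitz in $y$. By \eqref{eq:S} the total mass never vanishes, so $W>0$ everywhere.

\subsection{Approximate system}
We first prove the existence part of Lemma~\ref{lem:existence}. In this subsection constants may depend on $\nu$, $N$ and the data. We denote the $N$ densities by $n^i$, and their velocities and sources by $b^i$ and $S^i$.

Add $\epsilon\Delta n^i$ to the right-hand side of each equation. The nonlinear terms are locally Lipschitz on $L^1\cap L^\infty$, so there is a local mild solution. It is nonnegative because $M\geq0$, and its mass grows at most exponentially. Let $U(t)=\max_k\|u_k(t)\|_\infty$. Splitting $K_\nu$ into a bounded part and a part of mass at most $1/4$ gives $W\leq U/2+C$. Since
\[
\partial_tu_k-\epsilon\Delta u_k+b_k\cdot\nabla u_k\leq\frac{\mu_k}{\nu}\,u_k(W-u_k)+CU,
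\]
the right-hand side is at most $CU$ wherever $u_k\geq U/2$. The maximum principle gives $U\leq C$ on $[0,T]$, uniformly in $\epsilon\leq1$. Thus the solution is global, its velocities are bounded, and its second moments are bounded.

Let $\epsilon\to0$ along a subsequence, and denote weak-$\star$ limits by a bar. The potentials are bounded in $L^\infty(0,T;W^{2,q})$ for $1<q<\infty$, and their time derivatives are bounded. Hence $W$ and $\nabla W$ converge locally uniformly, and $\partial_t\bar n^i+\nabla\cdot(\bar n^i\bar b^i)=\overline{S^i}$. We compare
\[
\frac{\rm d}{{\rm d}t}\int(n^i)^2\leq\int2n^iS^i-(n^i)^2\,\nabla\cdot b^i
\]
with the corresponding equality for $\bar n^i$. This bounds the growth of $\mathcal E=\sum_i\int\overline{|n^i-\bar n^i|^2}\dd x$ by
\[
\sum_i\int\overline{(n^i-\bar n^i)\big(2S^i-(n^i+\bar n^i)\nabla\cdot b^i\big)}\dd x .
\]
Once $W$ is replaced by its limit, the second factor is a Lipschitz function of $(n^1,\dots,n^N)$. Subtracting its value at $(\bar n^1,\dots,\bar n^N)$ does not change the weak limit of the product. Hence $\mathcal E(t)\leq C\int_0^t\mathcal E$, and $\mathcal E=0$. The convergence is strong, and the limit solves System~\eqref{eq:B}.

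\subsection{Uniform estimates in $\nu$ and $N$}
Consider now any weak solution. The mass is bounded by \eqref{eq:S}. Since $K_\nu$ is even,
\begin{equation}\label{eq:energy}
\frac{\rm d}{{\rm d}t}\,\frac12\int_\Rd\un W\dd x=\int_\Rd J\cdot\nabla W+RW\dd x .
\end{equation}
We have $J\cdot\nabla W\leq-\frac{\mu_2}2\un|\nabla W|^2+C\un$ and $RW\leq C\un W$. Also $\|W\|_2^2\leq\int\un W\leq\|\un\|_2^2$. Gronwall's lemma bounds $\sup_t\|W\|_2$ and $\int_\Omega\un|\nabla W|^2$. The second moment is then bounded, because
\[
\frac{\rm d}{{\rm d}t}\int_\Rd|x|^2\un\dd x\leq C\int_\Rd\un\big(1+|x|^2+|\nabla W|^2\big)\dd x .
\]
Distinguishing whether $n$ is above or below $e^{-|x|^2}$, we deduce that $\iint n\log_-n\leq C$, where $\log_\pm$ are the positive and negative parts of the logarithm.

Next, apply the chain rule with $h_\delta(s)=s\log(s+\delta)$, $0<\delta\leq1$. Since $\log s\leq h_\delta'(s)\leq1+\log(1+s)$, the bounds \eqref{eq:S} give
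\[
h_\delta'(n)\,S\leq C(n+\un)\big(1+\log(1+n)\big)+C(1+\un)\,n\log_-n .
\]
Here $\un\,n\log_-n\leq\un$. Two applications of Jensen's inequality give
\[
\un\int_0^1\log(1+n)\dd a\leq\un\log(1+\un)\leq\int_0^1n\log(1+n)\dd a .
\]
Divide the equation for $h_\delta(n)$ by $\mu_N$, integrate, and let $\delta\to0$. For $\mathcal H=\iint\mu_N^{-1}n\log n\dd x\dd a$ we obtain
\[
\mathcal H(t)-\int_0^t\!\!\int_\Rd\un\,\Delta W\dd x\dd t'\leq\mathcal H(0)+C\int_0^t\Big(1+\iint n\log_+n\dd x\dd a\Big)\dd t' .
\]
Finally, $\iint n\log_+n\leq\mu_1\mathcal H+C$, and
\[
-\int_\Rd\un\,\Delta W\dd x=\int_\Rd|\nabla W|^2+\frac{(\un-W)^2}\nu\dd x .
\]
Gronwall's lemma completes the proof of Lemma~\ref{lem:existence}. In particular $\un$ is bounded in $L^2(\Omega)$, and $R_1$, $R_2$ and $J$ are bounded in $L^1(\Omega)$. \qed

\subsection{The entropy production}
We now prove Lemma~\ref{lem:entropy}. We drop the superscript $\Phi$, on which the constants may depend.

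Write $\Sigma=\mu_1\alpha_1+\mu_2\alpha_2\geq\mu_2w$. Differentiating the definition of $\alpha_k$ gives
\begin{equation}\label{eq:alpha}
\begin{gathered}
\partial_w\alpha_k=\theta_k,\qquad\partial_z\alpha_1=\mu_1\alpha_1\theta_2=\mu_2\alpha_2\theta_1=\Sigma\,\theta_1\theta_2,\\
\partial_w\theta_1=-\partial_w\theta_2=\frac{(\mu_1-\mu_2)\theta_1\theta_2}{\Sigma}.
\end{gathered}
\end{equation}
In particular $\alpha_1$ is strictly increasing in $z$, and each absolute value in \eqref{eq:beta} vanishes for at most one $z$. Hence $\beta_k\in C^1([0,\infty)\times(0,\infty))$, and
\begin{equation}\label{eq:betabounds}
|\beta_k|+|u\,\partial_u\beta_k|\leq Cw,\qquad|\partial_u\beta_k|+|\partial_w\beta_k|\leq C .
\end{equation}
The chain rule applied to Eq.~\eqref{eq:classes} yields
\begin{equation}\label{eq:production}
m=H\Delta W+P\,\partial_tW+\sum_k\Big((\beta_k-u_k\partial_u\beta_k)\nabla\cdot V_k+\partial_u\beta_k\,R_k+\partial_w\beta_k\,b_k\cdot\nabla W\Big),
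\end{equation}
where $\beta_k$ and its derivatives are evaluated at $(u_k,W)$, and
\[
H=\sum_k\mu_k(u_k\partial_u\beta_k-\beta_k),\qquad P=\sum_k\partial_w\beta_k .
\]
The sum in \eqref{eq:production} is bounded in $L^1((0,T)\times B)$ by \eqref{eq:betabounds} and Lemma~\ref{lem:existence}. The entropies are designed so that the other two coefficients vanish where $\un=W$.

\begin{proposition}\label{prop:cancel}
We have $|H|\leq C|\un-W|$ and $|P|\leq C\min\{1,|\un-W|/W\}$.
\end{proposition}

\begin{proof}
The bound $|P|\leq C$ is part of \eqref{eq:betabounds}. If $u_k>2W$ for some $k$, then $|\un-W|\geq W$, and the other two bounds follow from \eqref{eq:betabounds} as well.

Otherwise the truncation $\tau$ is inactive. Put $\eta_k=u_k-\alpha_k(W,z)$, so that $\eta_1+\eta_2=\un-W$. By \eqref{eq:alpha},
\begin{align*}
H&=\int_\R\Phi\,(\sgn\eta_1+\sgn\eta_2)\,\partial_z\alpha_1\dd z,\\
P&=\int_\R\Phi\,\Big(\partial_w\theta_1\,(|\eta_2|-|\eta_1|)-(\sgn\eta_1+\sgn\eta_2)\,\frac{\partial_z\alpha_1}{\Sigma}\Big)\dd z .
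\end{align*}
The two signs cancel unless $\alpha_1$ lies between $u_1$ and $W-u_2$, that is, in an interval of length $|\un-W|$. We change variables from $z$ to $\alpha_1$ in the terms containing them. For the remaining term we use $\big||\eta_2|-|\eta_1|\big|\leq|\un-W|$ and $|\partial_w\theta_1|\leq C/W$.
\end{proof}

It follows that $|H\Delta W|\leq C(\un-W)^2/\nu$, which is bounded in $L^1(\Omega)$.

To treat $P\,\partial_tW$ we use \eqref{eq:Wt}. The part $P\,K_\nu\star R$ is bounded in $L^1(\Omega)$. For the other part, fix $t$ and note that $|J|\leq C\un(1+|\nabla W|)$. By Proposition~\ref{prop:cancel}, for $x,h\in\Rd$,
\[
|P(x)|\,\un(x-h)\leq C\big(|\un-W|(x)+|W(x)-W(x-h)|+|\un-W|(x-h)\big).
\]
The $L^2$ norm in $x$ of the right-hand side is at most $C(\|\un-W\|_2+|h|\|\nabla W\|_2)$. The Cauchy--Schwarz inequality and \eqref{eq:kernel} therefore give
\begin{align*}
\int_B|P|\,|\nabla K_\nu\star J|\dd x
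&\leq C\big(|B|^{1/2}+\|\nabla W\|_2\big)\int_\Rd|\nabla K_\nu(h)|\big(\|\un-W\|_2+|h|\|\nabla W\|_2\big)\dd h\\
&\leq C\big(|B|^{1/2}+\|\nabla W\|_2\big)\big(\nu^{-1/2}\|\un-W\|_2+\|\nabla W\|_2\big).
\end{align*}
The time integral of this expression is bounded by \eqref{eq:bound2}. This proves Lemma~\ref{lem:entropy}. \qed

\section{Rigidity at small scales}\label{sec:rigidity}

We use the following standard facts on Young measures, see \cite[Section~3]{Mul}. A sequence $\zeta_j$ bounded in $L^2$ has a subsequence which generates a Young measure $(\lambda_y)$. For a Carath\'eodory function $f$, put $f_j(y)=f(y,\zeta_j(y))$ and $\bar f(y)=\int f(y,\cdot)\dd\lambda_y$.
\begin{itemize}
\item[(Y1)] If $(f_j)$ is weakly precompact in $L^1$, then $f_j\rightharpoonup\bar f$.
\item[(Y2)] If $f\geq0$, then $\liminf\int f_j\geq\int\bar f$.
\item[(Y3)] If $f\geq0$ and $\int f_j\to\int\bar f<\infty$, then $(f_j)$ is weakly precompact in $L^1$.
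\end{itemize}
The last fact follows by applying (Y1) to bounded, compactly supported truncations of $f$. A Young measure is called homogeneous if it does not depend on $y$.

Let $Q=(0,1)^{1+d}$. For $F\in L^1(Q;\R^{1+d})$ set
\[
\|\Div F\|_*=\sup\Big\{\int_QF\cdot\nabla_y\varphi\dd y:\ \varphi\in C_c^1(Q),\ \|\nabla_y\varphi\|_\infty\leq1\Big\}.
\]
Fix $v_1,v_2\in\Rd$. For $s,c\in[0,1]$ and $e\in\Rd$, define $\sigma(s)=\mu_1s+\mu_2(1-s)$ and the space-time vector
\begin{equation}\label{eq:Fs}
F^s(c,e)=|c-s|\Big(\frac{1-s}{\mu_1}(1,v_1)+\frac s{\mu_2}(1,v_2)-(0,e)\Big).
\end{equation}
In the application, $c$ is the fraction of the first class, $e$ is the fluctuation of $\nabla W$, and $v_k$ is the mean velocity of class $k$.

\begin{proposition}[Rigidity]\label{prop:rigidity}
Let $c_l:Q\to[0,1]$ be measurable, and let $e_l$ be spatial gradients which are bounded in $L^2(Q;\Rd)$. Assume that $(c_l,e_l)$ generates a homogeneous Young measure, whose averages we denote by $\langle\cdot\rangle$, and that $\langle e\rangle=0$. Assume also that
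\[
\|\Div F^s(c_l,e_l)\|_*\to0\qquad\text{for every }s\in[0,1].
\]
Then
\[
D:=\big\langle\sigma(c)|e|^2-c\,(v_1-v_2)\cdot e\big\rangle\geq0,
\]
and $D=0$ only if $\langle|e|^2\rangle=0$.
\end{proposition}

We identify $Q$ with the torus $\T=\R^{1+d}/\Z^{1+d}$, and denote Fourier coefficients by $\hat f(\kappa)$, $\kappa\in\Z^{1+d}$. The proof requires two lemmas.

\subsection{Two auxiliary results}
The first lemma uses an argument of Conti, Dolzmann and M\"uller \cite{CDM}.

\begin{lemma}\label{lem:upgrade}
Suppose that $|F_l|^2$ is uniformly integrable on $Q$, that $F_l$ converges weakly in $L^2$ to a constant, and that $\|\Div F_l\|_*\to0$. Then $\Div F_l\to0$ in $H^{-1}(\T)$.
\end{lemma}

\begin{proof}
We may assume that the constant is zero. Let $\varphi$ be periodic with mean zero and $\|\nabla_y\varphi\|_\infty\leq1$, and let $\psi\in C_c^\infty(Q)$. Then
\[
\int F_l\cdot\nabla_y\varphi=\int F_l\cdot\nabla_y(\psi\varphi)-\int\varphi\,F_l\cdot\nabla_y\psi+\int(1-\psi)F_l\cdot\nabla_y\varphi .
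\]
The first term tends to zero uniformly in $\varphi$ by assumption. So does the second, since $\varphi$ ranges over a compact subset of $L^2$. The third is at most $C\|1-\psi\|_2$, which is arbitrarily small. Hence $\varepsilon_l:=\sup_\varphi|\int F_l\cdot\nabla_y\varphi|\to0$.

Now let $\varphi\in H^1(\T)$ with $\|\nabla_y\varphi\|_2\leq1$, and let $L\geq1$. Lipschitz truncation \cite[Section~6.6]{EG} provides a periodic $\varphi_L$ with $\|\nabla_y\varphi_L\|_\infty\leq CL$ which differs from $\varphi$ only on a set $E$ of measure at most $CL^{-2}$. Then $\|\nabla_y(\varphi-\varphi_L)\|_2\leq C$, and
\[
\Big|\int F_l\cdot\nabla_y\varphi\Big|\leq CL\varepsilon_l+C\|F_l\|_{L^2(E)} .
\]
Take the supremum over $\varphi$, and let first $l\to\infty$ and then $L\to\infty$.
\end{proof}

The second lemma is the source of positivity. Its point is that the level $s$ may be chosen separately at each frequency.

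\begin{lemma}[A perfect square]\label{lem:square}
Let $c:\T\to[0,1]$ be measurable and let $e\in L^2(\T;\Rd)$. Put $f_s=|c-s|$, $\chi_s=\one_{\{c>s\}}$, and
\[
X_s(\kappa)=\Real\Big(\overline{\hat e(\kappa)}\cdot\widehat{f_se}(\kappa)\Big).
\]
Then, for every function $U:\Z^{1+d}\to[0,1]$,
\begin{equation}\label{eq:square}
\sum_\kappa X_{U(\kappa)}(\kappa)=\int_0^1\sum_\kappa\Big|\widehat{\chi_se}(\kappa)-\one_{\{U(\kappa)>s\}}\,\hat e(\kappa)\Big|^2\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Write $p_s=\one_{\{U(\kappa)>s\}}$ and $Z_s=\Real(\overline{\hat e}\cdot\widehat{\chi_se})$. For fixed $\kappa$ we have
\[
|c-U(\kappa)|=\int_0^1(\chi_s-2p_s\chi_s+p_s)\dd s .
\]
Therefore $X_{U(\kappa)}=\int_0^1(Z_s-2p_sZ_s+p_s|\hat e|^2)\dd s$. Since $\chi_s^2=\chi_s$, Parseval's identity gives
\[
\sum_\kappa Z_s=\int\chi_s|e|^2=\sum_\kappa|\widehat{\chi_se}|^2 .
\]
Summing over $\kappa$ proves \eqref{eq:square}. All sums converge absolutely, uniformly in $s$.
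\end{proof}

\subsection{Proof of the rigidity result}
We proceed in five steps.

\smallskip
\underline{Step 1: Removing concentrations.} Replace $e_l$ by $e_l\min\{1,L_l/|e_l|\}$, where $L_l\to\infty$ so slowly that the integral of the square of the new sequence tends to $\langle|e|^2\rangle$. This changes $e_l$ by $o(1)$ in $L^1$. The Young measure and the hypothesis on $F^s$ are therefore preserved, and the components of the spatial curl of $e_l$ tend to zero in $\|\cdot\|_*$. By (Y3), $|e_l|^2$ is now uniformly integrable. Lemma~\ref{lem:upgrade} shows that $\Div F^s(c_l,e_l)$ and the spatial curl of $e_l$ tend to zero in $H^{-1}(\T)$.

From now on we omit the index $l$, and $o(1)$ refers to $l\to\infty$. We use the notation of Lemma~\ref{lem:square}. Note that $f_0=c$, $f_1=1-c$ and $\hat e(0)=o(1)$.

\smallskip
\underline{Step 2: Uniformity in the level.} For $\kappa\neq0$ write $\kappa/|\kappa|=(\xi_0,\xi)\in\R\times\Rd$, and put
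\[
\ell_s=\frac{1-s}{\mu_1}(\xi_0+\xi\cdot v_1)+\frac s{\mu_2}(\xi_0+\xi\cdot v_2),\qquad r_s=\ell_s\hat f_s-\xi\cdot\widehat{f_se}.
\]
Let $\|\cdot\|$ denote the norm of square-summable sequences indexed by $\kappa\neq0$. Step~1 gives $\|r_s\|=o(1)$ for each $s$. Since $|f_s|\leq1$ and $|\partial_sf_s|\leq1$, we also have $\|r_s\|+\|\partial_sr_s\|\leq C$. At each frequency,
\[
\sup_s|r_s|^2\leq\int_0^1|r_s|^2+2|r_s|\,|\partial_sr_s|\dd s .
\]
Summing over $\kappa$ and using dominated convergence in $s$, we get $\|\sup_s|r_s|\|=o(1)$. The same inequality applies to $\widehat{f_se}$. Hence the sequences
\[
r=\sup_s|r_s|+|\xi\wedge\hat e|,\qquad\Gamma=\sup_s|\widehat{f_se}|+|\hat e|+|\hat c|
\]
satisfy $\|r\|=o(1)$ and $\|\Gamma\|\leq C$.

Fix a small $\delta>0$, and split the nonzero frequencies into $\mathcal A=\{|\xi|\geq\delta\}$ and $\mathcal B=\{|\xi|<\delta\}$. On $\mathcal A$, decomposing $\hat e$ along $\xi$ and orthogonally to $\xi$ gives
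\begin{equation}\label{eq:divcurl}
|\overline{\hat e}\cdot\omega|\leq\delta^{-1}\big(\Gamma\,|\xi\cdot\omega|+r\,|\omega|\big)\qquad\text{for all }\omega\in\mathbb C^d .
\end{equation}

\smallskip
\underline{Step 3: Choice of the level.} We claim that
\begin{equation}\label{eq:min}
\min_{s\in[0,1]}X_s\leq2\delta^{-1}r\,\Gamma\qquad\text{on }\mathcal A .
\end{equation}
If $\ell_s=0$ for some $s\in[0,1]$, then $|\xi\cdot\widehat{f_se}|\leq r$, and we apply \eqref{eq:divcurl} with $\omega=\widehat{f_se}$.

Otherwise $\ell_0$ and $\ell_1$ are nonzero and have the same sign. Let $\vartheta=\ell_1/(\ell_0+\ell_1)\in(0,1)$ and $\omega=\vartheta\,\widehat{f_0e}+(1-\vartheta)\widehat{f_1e}$. Since $\hat f_1=-\hat f_0$ and $\vartheta\ell_0=(1-\vartheta)\ell_1$, we have $\xi\cdot\omega=-\vartheta r_0-(1-\vartheta)r_1$. Thus \eqref{eq:divcurl} gives $\vartheta X_0+(1-\vartheta)X_1\leq2\delta^{-1}r\Gamma$, and the claim follows.

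Apply Lemma~\ref{lem:square}, with $U(\kappa)$ a minimiser in \eqref{eq:min} on $\mathcal A$, and with $U=0$ on $\mathcal B$ and at $\kappa=0$. On the left of \eqref{eq:square}, the frequencies in $\mathcal A\cup\{0\}$ contribute at most $o(1)$. On the right we keep only the term $\kappa=0$, which is $\int_0^1|\int\chi_se|^2\dd s\geq|\int ce|^2$. Therefore
\begin{equation}\label{eq:key}
|\langle ce\rangle|^2\leq\sum_{\mathcal B}X_0+o(1).
\end{equation}

\smallskip
\underline{Step 4: The total flux.} Let $\Psi=\sigma(c)e-c(v_1-v_2)$, so that $D=\int\Psi\cdot e+o(1)$. Since $\mu_1\ell_0-\mu_2\ell_1=\xi\cdot(v_1-v_2)$, we have
\[
\xi\cdot\hat\Psi=-\mu_1r_0-\mu_2r_1 .
\]
By \eqref{eq:divcurl}, the frequencies in $\mathcal A\cup\{0\}$ contribute $o(1)$ to $\int\Psi\cdot e$. On $\mathcal B$ we have $|\ell_0|\geq1/(2\mu_1)$ if $\delta$ is small, and the definition of $r_0$ gives $|\hat c|\leq2\mu_1(\delta\Gamma+r)$. Writing $\sigma(c)=\mu_2+(\mu_1-\mu_2)c$, we conclude that
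\begin{equation}\label{eq:Dsplit}
\Big|D-\mu_2\sum_{\mathcal B}|\hat e|^2-(\mu_1-\mu_2)\sum_{\mathcal B}X_0\Big|\leq C\delta+o(1),
\end{equation}
with $C$ independent of $\delta$.

\smallskip
\underline{Step 5: Conclusion.} Let $Y_\delta=\limsup_l\sum_{\mathcal B}|\hat e|^2$. Since $\mu_1\geq\mu_2$, the estimates \eqref{eq:key} and \eqref{eq:Dsplit} give $\mu_2Y_\delta\leq D+C\delta$. Letting $\delta\to0$ shows that $D\geq0$.

Suppose that $D=0$, so that $Y_\delta\leq C\delta$. By \eqref{eq:key} and the Cauchy--Schwarz inequality, $|\langle ce\rangle|^2\leq CY_\delta^{1/2}$. Hence $\langle ce\rangle=0$. The definition of $D$ then reduces to $\langle\sigma(c)|e|^2\rangle=0$, and $\sigma\geq\mu_2>0$. \qed

\section{The joint limit}\label{sec:limit}

Quantities associated with $(n_j,W_j)$ now carry the index $j$, and their limits carry no index. We pass to subsequences without relabelling.

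\subsection{Compactness of the total population density}
By \eqref{eq:bound1} and the Dunford--Pettis theorem, $n_j\rightharpoonup n$ in $L^1(\Omega\times[0,1])$, and $n\in L^\infty(0,T;L^1(\Rd\times[0,1]))$. The potentials $W_j$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and hence in $L^{2+4/d}(\Omega)$. By \eqref{eq:Wt}, their time derivatives are bounded in $L^1(0,T;W^{-1,1})$. Moreover,
\[
\int_\Rd|x|^2W_j\dd x=\int_\Rd(|x|^2+2d\nu_j)\,\un_j\dd x\leq C .
\]
The Aubin--Lions--Simon lemma \cite{Sim} and interpolation show that $W_j$ is precompact in $L^2(\Omega)$. Since $\|\un_j-W_j\|_{L^2(\Omega)}\leq C\sqrt{\nu_j}$, we obtain
\begin{equation}\label{eq:strong}
\un_j\to\un,\qquad W_j\to\un\quad\text{in }L^2(\Omega),\qquad\nabla W_j\rightharpoonup\nabla\un\quad\text{in }L^2(\Omega).
\end{equation}
In particular $\un$ has the regularity required in Definition~\ref{def:darcy}. It also follows that $\un_j$, $\un_j^2$ and $\un_j|\nabla W_j|$ are weakly precompact in $L^1(\Omega)$. The same is then true of $J_j$ and $R_j$, whose weak limits we call $J$ and $R$.

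Let $(\lambda_y)$ be the Young measure generated by $(u_{1,j},\nabla W_j)$, with variables $(u,q)$ and averages $\langle\cdot\rangle_y$. For almost every $y$ it is supported in $[0,\un(y)]\times\Rd$, has finite second moments, and satisfies $\langle q\rangle_y=\nabla\un(y)$. Where $\un(y)>0$, define
\[
c=\frac u{\un(y)},\qquad e=q-\nabla\un(y),\qquad v_k=V_k(y)-\mu_k\nabla\un(y),
\]
and define the \emph{defect}
\[
D(y)=\big\langle\sigma(c)|e|^2-c\,(v_1-v_2)\cdot e\big\rangle_y .
\]
We set $D=0$ where $\un=0$. In these variables the total flux is
\[
\mathcal J=u(V_1-\mu_1q)+(\un-u)(V_2-\mu_2q)=\un\,\big(v_2+c(v_1-v_2)-\sigma(c)e\big).
\]
By (Y1), $J=\langle\mathcal J\rangle_y$. Since $\langle e\rangle_y=0$, it follows that
\begin{equation}\label{eq:defect}
-\langle\mathcal J\cdot q\rangle_y=-J\cdot\nabla\un+\un\,D .
\end{equation}
By (Y2) and \eqref{eq:bound2}, the function $\un\langle|q|^2\rangle_y$ is integrable. Jensen's inequality then gives
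\begin{equation}\label{eq:limitbounds}
\int_\Omega\un|\nabla\un|^2+\frac{|J|^2}{\un}\dd y<\infty,
\end{equation}
where the quotient is understood to be zero on $\{\un=0\}$.

\subsection{The limit equation for the total population density}
The limit satisfies $\partial_t\un+\nabla\cdot J=R$ with $|R|\leq C\un(1+\un)$. Although $J$ has not yet been identified, an energy identity is available.

\begin{proposition}\label{prop:chain}
For almost all $t_1<t_2$,
\[
\frac12\int_\Rd\un(t_2)^2-\un(t_1)^2\dd x=\int_{t_1}^{t_2}\!\!\int_\Rd J\cdot\nabla\un+R\,\un\dd x\dd t .
\]
\end{proposition}

\begin{proof}
The function $g=\un^{3/2}$ belongs to $L^\infty(0,T;L^1)$, and $\nabla g\in L^2(\Omega)$ by \eqref{eq:limitbounds}. Nash's inequality gives $g\in L^2(\Omega)$. Thus $\un\in L^3(\Omega)$ and $R\in L^{3/2}(\Omega)$.

Let a subscript $h$ denote convolution in $x$ with a standard mollifier supported in the ball of radius $h$. The identity holds for $(\un_h,J_h,R_h)$. Only the term $J_h\cdot\nabla\un_h$ needs attention as $h\to0$.

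Fix $(t,x)$, write $A_h$ for the average over the ball $B_h(x)$, and put $\rho=(A_hg)^{2/3}$. Then $\un_h\leq C\rho$ by Jensen's inequality, and $|\nabla\un_h|\leq Ch^{-1}A_h|\un-\rho|$. Since $\rho^{1/2}|\un-\rho|\leq|g-A_hg|$, Poincar\'e's inequality gives
\[
\un_h^{1/2}\,|\nabla\un_h|\leq C\,A_h|\nabla g| .
\]
The Cauchy--Schwarz inequality gives $|J_h|^2\leq\un_h\,(|J|^2/\un)_h$. Therefore
\[
|J_h\cdot\nabla\un_h|\leq C\big(|J|^2/\un\big)_h+C\big(A_h|\nabla g|\big)^2 .
\]
The right-hand side converges in $L^1(\Omega)$, and $J_h\cdot\nabla\un_h\to J\cdot\nabla\un$ almost everywhere. Vitali's theorem finishes the proof.
\end{proof}

\subsection{The sign of the defect}
We now combine the entropies with the rigidity result.

\begin{proposition}\label{prop:sign}
For almost every $y$ with $\un(y)>0$ we have $D(y)\geq0$, and $D(y)=0$ only if $\langle|e|^2\rangle_y=0$.
\end{proposition}

\begin{proof}
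Let $\mathcal F\subset C_c(\R)$ be a countable set containing an approximate identity centred at each rational number. By \eqref{eq:bound2} and Lemma~\ref{lem:entropy}, we may assume that $|\nabla W_j|^2$ and all $|m_j^\Phi|$, $\Phi\in\mathcal F$, converge weakly-$\star$ to Radon measures on $\Omega$. Almost every $y_0$ has the following properties:
\begin{itemize}
\item each of these countably many measures has finite upper density at $y_0$;
\item $y_0$ is an $L^2$-Lebesgue point of $\un$, $V_1$ and $V_2$;
\item $y_0$ is a Lebesgue point of $y\mapsto\langle\psi\rangle_y$, for all $\psi$ in a countable dense subset of $C_0(\R\times\Rd)$.
\end{itemize}
Fix such a point with $w:=\un(y_0)>0$, and let $v_k$ be evaluated at $y_0$.

Take $h_l\to0$ and $j(l)\to\infty$. For a sequence $f_j$, write $f^l(y)=f_{j(l)}(y_0+h_ly)$ for $y\in Q$. By a diagonal argument, $j(l)$ can be chosen so that:
\begin{itemize}
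\item $W^l\to w$, $\un^l\to w$ and $V_k^l\to V_k(y_0)$ in $L^2(Q)$;
\item $(\nabla W)^l$ is bounded in $L^2(Q)$, and $(u_1^l,(\nabla W)^l)$ generates the homogeneous Young measure $\lambda_{y_0}$;
\item $(m^\Phi)^l$ is bounded in $L^1(Q)$ for each $\Phi\in\mathcal F$.
\end{itemize}
Set $c_l=\min\{u_1^l/w,1\}$ and $e_l=(\nabla W)^l-\nabla\un(y_0)$. Then $e_l$ is a spatial gradient. In $L^2(Q)$ we have
\[
u_1^l-wc_l\to0,\qquad u_2^l-w(1-c_l)\to0,\qquad b_k^l-(v_k-\mu_ke_l)\to0 .
\]
The definition of $m^\Phi$ rescales to
\begin{equation}\label{eq:rescaled}
\Div\sum_k\beta_k^\Phi(u_k^l,W^l)\,(1,b_k^l)=h_l\,(m^\Phi)^l ,
\end{equation}
and the right-hand side tends to zero in $L^1(Q)$.

Let $s=s(z)=\alpha_1(w,z)/w$. This is an increasing homeomorphism of $\R$ onto $(0,1)$. At $(w,z)$ we have
\[
\theta_1=\frac{\mu_1s}{\sigma(s)},\qquad\theta_2=\frac{\mu_2(1-s)}{\sigma(s)},\qquad\mu_1\theta_2+\mu_2\theta_1=\frac{\mu_1\mu_2}{\sigma(s)} .
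\]
The functions $\beta_k^\Phi$ are Lipschitz by \eqref{eq:betabounds}. Up to an error which tends to zero in $L^1(Q)$, the vector field in \eqref{eq:rescaled} therefore equals
\[
w\int_\R\Phi\,|c_l-s|\,\big(\theta_2(1,v_1-\mu_1e_l)+\theta_1(1,v_2-\mu_2e_l)\big)\dd z
=w\int_\R\Phi\,\frac{\mu_1\mu_2}{\sigma(s)}\,F^s(c_l,e_l)\dd z .
\]
Hence the divergence of the last field tends to zero in $\|\cdot\|_*$.

The map $s\mapsto F^s(c_l,e_l)\in L^1(Q)$ is Lipschitz, uniformly in $l$. Letting $\Phi$ concentrate at a rational $z$ shows that $\|\Div F^{s(z)}(c_l,e_l)\|_*\to0$. By density, the same holds for every $s\in[0,1]$. Proposition~\ref{prop:rigidity} now gives the claim at $y_0$.
\end{proof}

\subsection{Strong convergence of the velocity}
By \eqref{eq:strong}, we may assume that $\int\un_jW_j\dd x\to\int\un^2\dd x$ for almost every $t$. Choose two such times $t_1<t_2$ for which Proposition~\ref{prop:chain} holds, and let $\Omega'=(t_1,t_2)\times\Rd$.

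By \eqref{eq:S}, the functions $C\un_j-R_j$ are nonnegative for a suitable $C$, and they converge weakly in $L^1$. For every $L>0$ it follows that
\[
\liminf_j\int_{\Omega'}(C\un_j-R_j)W_j\geq\lim_j\int_{\Omega'}(C\un_j-R_j)\min\{W_j,L\}=\int_{\Omega'}(C\un-R)\min\{\un,L\}.
\]
Letting $L\to\infty$ gives $\limsup_j\int_{\Omega'}R_jW_j\leq\int_{\Omega'}R\,\un$. The energy identity \eqref{eq:energy} and Proposition~\ref{prop:chain} then yield
\begin{equation}\label{eq:upper}
\limsup_j\int_{\Omega'}-J_j\cdot\nabla W_j\dd y\leq\int_{\Omega'}-J\cdot\nabla\un\dd y .
\end{equation}

For the opposite inequality, write
\[
-J_j\cdot\nabla W_j=g_j-(u_{1,j}V_1+u_{2,j}V_2)\cdot\nabla W_j,\qquad g_j:=(\mu_1u_{1,j}+\mu_2u_{2,j})|\nabla W_j|^2 .
\]
Apply (Y2) to $g_j$ and (Y1) to the other term, which is weakly precompact in $L^1$. With \eqref{eq:defect}, this gives
\begin{equation}\label{eq:lower}
\liminf_j\int_{\Omega'}-J_j\cdot\nabla W_j\dd y\geq\int_{\Omega'}-J\cdot\nabla\un+\un\,D\dd y .
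\end{equation}
Thus $\int_{\Omega'}\un\,D\leq0$. The times $t_1$ and $t_2$ can be taken arbitrarily close to $0$ and $T$. Proposition~\ref{prop:sign} therefore shows that $D=0$ almost everywhere, and that $\langle|e|^2\rangle_y=0$ for almost every $y$ with $\un(y)>0$.

This means that $\nabla W_j\to\nabla\un$ locally in measure on $\{\un>0\}$. On $\{\un=0\}$, the densities $\un_j$ tend to zero while $\nabla W_j$ stays bounded in $L^2$. Hence
\[
\un_j(\nabla W_j-\nabla\un)\to0\qquad\text{and}\qquad\sqrt{\un_j}\,\nabla W_j\to\sqrt{\un}\,\nabla\un
\]
locally in measure on all of $\Omega$. The first sequence is weakly precompact in $L^1(\Omega)$, so it converges strongly.

For the second sequence, \eqref{eq:upper} and \eqref{eq:lower} show that $\int_{\Omega'}g_j$ converges to the lower bound given by (Y2). By (Y3), $g_j$ is weakly precompact in $L^1(\Omega')$. Since $\mu_2\un_j|\nabla W_j|^2\leq g_j$, Vitali's theorem gives convergence in $L^2(\Omega')$. This proves Theorem~\ref{thm:velocity}. \qed

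\subsection{Conclusion of the proof}
Let $N_j\to\infty$, and test System~\eqref{eq:B} with $\varphi$ as in Definition~\ref{def:darcy}. The coefficients $\mu_{N_j}$, $V_{N_j}$ and $M_{N_j}$ are bounded and converge almost everywhere. The terms which are linear in $n_j$, and the term containing the initial datum, therefore pass to the limit.

For the flux, put $q_j=\int_0^1n_j\,\mu_{N_j}\nabla\varphi\dd a$. Then $|q_j|\leq C\un_j$, and $q_j\rightharpoonup\int_0^1n\,\mu\nabla\varphi\dd a$ in $L^2(\Omega)$. By Theorem~\ref{thm:velocity},
\[
\int_\Omega q_j\cdot\nabla W_j\dd y=\int_\Omega q_j\cdot\nabla\un\dd y+o(1)\longrightarrow\int_0^1\!\!\int_\Omega n\,\mu\,\nabla\varphi\cdot\nabla\un\dd y\dd a .
\]

For the growth term, the function $\un_j\sup_a|G_{N_j}(\un_j;a)-G(\un;a)|$ tends to zero locally in measure. It is bounded by $C\un_j(1+\un_j+\un)$, so it tends to zero in $L^1_{\rm loc}$. We may thus replace $G_{N_j}(\un_j;a)$ by $G(\un;a)$. On $\{\un\leq L\}$ this coefficient is bounded, and the weak convergence of $n_j$ applies. By \eqref{eq:strong}, the contribution of $\{\un>L\}$ is small for large $L$, uniformly in $j$.

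Hence $n$ is a weak solution of System~\eqref{eq:D}. When $N_j=N$ is fixed, the coefficients do not depend on $j$ and the argument is the same. This proves Theorem~\ref{thm:joint}. \qed

\section{Concluding Remarks}\label{sec:conclusion}

The passage from finitely many viscoelastic phenotypes to a continuum of Darcy phenotypes, established in \cite{DMS} for a common velocity, remains valid in every dimension when two classes of cells move with different mobilities and different drifts. The proof needs neither a uniform pointwise bound on the density nor an entropy equality for the limit.

Several questions are left open. The restriction to two transport classes enters twice: in the cancellation of Proposition~\ref{prop:cancel}, and in Lemma~\ref{lem:square}, where the composition is a single scalar. We do not know whether the theorems hold for three or more classes, or for a continuously varying mobility. The linear pressure law is used for the energy identity \eqref{eq:energy} and for the time derivative \eqref{eq:Wt}, so nonlinear laws would need new estimates. Finally, we obtain convergence only along subsequences, and only weakly for the individual phenotypes. In view of \cite{CJSY,EP}, it would be interesting to decide whether the inviscid limit selects a unique solution of the Darcy system.

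\begin{thebibliography}{99}

\bibitem{BD} H.~Byrne and D.~Drasdo. Individual-based and continuum models of growing cell populations: a comparison. \emph{J. Math. Biol.}, 58, 2009.

\bibitem{CJSY} J.~A. Carrillo, A.~J\"ungel, J.~Skrzeczkowski, and Y.~Yao. Non-uniqueness of weak solutions to cross-diffusion systems with advection. arXiv:2606.25783, 2026.

\bibitem{CLL} G.-Q. Chen, C.~D. Levermore, and T.-P. Liu. Hyperbolic conservation laws with stiff relaxation terms and entropy. \emph{Comm. Pure Appl. Math.}, 47, 1994.

\bibitem{CDM} S.~Conti, G.~Dolzmann, and S.~M\"uller. The div-curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$. \emph{C. R. Math. Acad. Sci. Paris}, 349, 2011.

\bibitem{Dav} N.~David. Phenotypic heterogeneity in a model of tumour growth: existence of solutions and incompressible limit. \emph{Comm. Partial Differential Equations}, 48, 2023.

\bibitem{DDMS} N.~David, T.~D\k{e}biec, M.~Mandal, and M.~Schmidtchen. A degenerate cross-diffusion system as the inviscid limit of a nonlocal tissue growth model. \emph{SIAM J. Math. Anal.}, 56, 2024.

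\bibitem{DMS} T.~D\k{e}biec, M.~Mandal, and M.~Schmidtchen. From finite to continuous phenotypes in (visco-)elastic tissue growth models. arXiv:2409.02904, 2024.

\bibitem{DS} T.~D\k{e}biec and M.~Schmidtchen. Incompressible limit for a two-species tumour model with coupling through Brinkman's law in one dimension. \emph{Acta Appl. Math.}, 169, 2020.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98, 1989.

\bibitem{Elb} C.~Elbar. Global existence for a system without self-diffusion and different mobilities. arXiv:2604.14775, 2026.

\bibitem{EP} C.~Elbar and G.~Parker. Interfaces and non-uniqueness in a cross-diffusion system with independent drifts. arXiv:2606.25781, 2026.

\bibitem{ES} C.~Elbar and J.~Skrzeczkowski. On the inviscid limit connecting Brinkman's and Darcy's models of tissue growth with nonlinear pressure. \emph{J. Math. Fluid Mech.}, 27, 2025.

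\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{GPS} P.~Gwiazda, B.~Perthame, and A.~\'Swierczewska-Gwiazda. A two-species hyperbolic-parabolic model of tissue growth. \emph{Comm. Partial Differential Equations}, 44, 2019.

\bibitem{KM} I.~Kim and A.~R. M\'esz\'aros. On nonlinear cross-diffusion systems: an optimal transport approach. \emph{Calc. Var. Partial Differential Equations}, 57, 2018.

\bibitem{LL} C.-C. Lai and H.~Lu. Joint inviscid, incompressible, and continuous phenotype limit in nonlocal models of tissue growth. arXiv:2509.16416, 2025.

\bibitem{LPT} P.-L. Lions, B.~Perthame, and E.~Tadmor. A kinetic formulation of multidimensional scalar conservation laws and related equations. \emph{J. Amer. Math. Soc.}, 7, 1994.

\bibitem{LLP} T.~Lorenzi, A.~Lorz, and B.~Perthame. On interfaces between cell populations with different mobilities. \emph{Kinet. Relat. Models}, 10, 2017.

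\bibitem{MP} A.~R. M\'esz\'aros and G.~Parker. Existence theory for a cross-diffusion system with independent drifts: mixing dynamics. arXiv:2603.18770, 2026.

\bibitem{Mul} S.~M\"uller. Variational models for microstructure and phase transitions. In \emph{Calculus of Variations and Geometric Evolution Problems}, Lecture Notes in Math. 1713. Springer, 1999.

\bibitem{Otto} F.~Otto. Evolution of microstructure in unstable porous media flow: a relaxational approach. \emph{Comm. Pure Appl. Math.}, 52, 1999.

\bibitem{PV} B.~Perthame and N.~Vauchelet. Incompressible limit of a mechanical model of tumour growth with viscosity. \emph{Philos. Trans. Roy. Soc. A}, 373, 2015.

\bibitem{PX} B.~C. Price and X.~Xu. Global existence theorem for a model governing the motion of two cell populations. \emph{Kinet. Relat. Models}, 13, 2020.

\bibitem{SS} F.~Santambrogio and S.~M. Schulz. Segregated solutions of a degenerate cross-diffusion system with drifts. arXiv:2606.16367, 2026.

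\bibitem{Sim} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.}, 146, 1987.

\bibitem{Skr} J.~Skrzeczkowski. Global solutions to cross-diffusion systems with independent advections in one dimension. arXiv:2603.20153, 2026.

\bibitem{Tar} L.~Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol.~IV}. Pitman, 1979.

\end{thebibliography}

\end{document}
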